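\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\C}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\IH}{\mathrm{IH}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Cographs and parity modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kazhdan--Lusztig polynomial of the braid matroid $K_n$ is known to count quasi series-parallel matroids. The parity modules of Braden, Huh, Matherne, Proudfoot and Wang give an analogue of this polynomial over every field. We show that every prime $p$ changes the polynomial of $K_n$ once $n\ge 2p+1$, but that its degree never exceeds half the rank. The corresponding parity sheaves are therefore perverse in every characteristic. Both results come from an integral module with an $\Sn_n$-permutation basis of cographs, which reduces the polynomials to the ranks of one sequence of integer matrices. The degree bound and the reduction extend to all Dowling geometries. For a fixed group, their parity modules exceed intersection cohomology in dimension by at most a factor linear in the rank.
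\end{abstract}

\maketitle

\section{Introduction}

Let $Y_n$ be the closure of the image of the map
\[
\mathbb{C}^n/\mathbb{C}(1,\ldots,1)\longrightarrow(\mathbb{P}^1)^{\binom n2},\qquad x\longmapsto (x_i-x_j)_{i<j}.
\]
This is the \emph{Schubert variety} of the braid arrangement, whose matroid is the \emph{braid matroid} $K_n$. The rational intersection cohomology of $Y_n$ is recorded by the \emph{$Z$-polynomial} $Z_{K_n}(t)$ \cite{PXY}. Its stalk at $(\infty,\ldots,\infty)$ is recorded by the \emph{Kazhdan--Lusztig polynomial} $P_{K_n}(t)$ \cite{EPW}, whose degree is less than half the rank $n-1$ for $n\ge2$. Ferroni and Larson \cite{FL24} proved that the coefficients of both polynomials count quasi series-parallel matroids.

Braden, Huh, Matherne, Proudfoot and Wang \cite{Parity} recently introduced the \emph{parity module} of a matroid $M$ over a field $\kk$. In characteristic zero it is the intersection cohomology module $\IH(M)$ of \cite{Singular}. For $K_n$ it is the hypercohomology of the parity sheaf of $Y_n$, in the sense of Juteau, Mautner and Williamson \cite{JMW}. It gives polynomials $P^\kk_M(t)$ and $Z^\kk_M(t)$ which depend on the characteristic, and the dependence can be drastic: for a projective geometry the degree bound fails badly (Example \ref{PG}). This raises two basic problems for braid matroids. Which primes affect them? Does the degree bound survive, in the weak form $\deg P^\kk_{K_n}\le (n-1)/2$ which says that the parity sheaves are perverse? To our knowledge neither had been resolved.

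In this paper we resolve both. Every prime $p$ affects $K_n$ for all $n\ge 2p+1$ (Theorem \ref{EveryPrime}), and the weak degree bound holds over every field (Theorem \ref{BraidMain}). We also express the polynomials $Z^\kk_{K_n}$ through the ranks over $\kk$ of explicit nonsingular integer matrices $D_1,D_2,\ldots$. As a result, the coefficient of a fixed $t^i$ is affected by only finitely many primes, uniformly in $n$.

Our tool is a module whose basis is the set of cographs, or series-parallel networks, on $[n]$. Ferroni and Larson use parallel extension and duality to verify the numerical Kazhdan--Lusztig recursion. We use parallel and series extension to build a module, and a weight on the basis makes the construction unitriangular over $\Z$. That $\Sn_n$ permutes the basis is what lets us detect each prime.

The construction has a counterpart for the \emph{Dowling geometries} $Q_n(G)$, most of which are not realizable. Their polynomials in characteristic zero were determined in \cite{FL26}. Using \emph{labelled codes}, we prove the weak degree bound for them over every field. We also show that the parity module has dimension $O(n)\cdot\dim\IH(Q_n(G))$, and we obtain a canonical equivariant spanning set for $\IH(Q_n(G))$.

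\section{Braid story: cographs}

\subsection{Parity modules and augmented Chow rings}\label{Background}

We begin with the facts about parity modules that we need. Their intrinsic characterization and the decomposition of pure modules are due to \cite{Parity}. We include proofs in the formulation used below. The arguments are the usual ones for sheaves on moment graphs \cite{BM} and for tilting modules \cite{Ringel}.

Let $M$ be a simple matroid of rank $r$ on $E$ with lattice of flats $L$. Write $M^F$ and $M/F$ for the restriction and the simplified contraction at a flat $F$. The letters $e,f$ denote atoms of $L$. The \emph{graded M\"obius algebra} $\HH(M)$ has a $\kk$-basis $\{y_F\}_{F\in L}$ with $\deg y_F=\rk F$. The product $y_Fy_U$ is $y_{F\vee U}$ if $\rk(F\vee U)=\rk F+\rk U$, and is $0$ otherwise. Let $\m$ be the ideal generated by the $y_e$. All modules are graded and finite-dimensional, all maps preserve degree, and $X(-j)$ denotes $X$ with degrees raised by $j$.

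The \emph{stalk} and the \emph{costalk} of a module $X$ at $F$ are
\[
S_F(X)\coloneqq y_FX/\m y_FX,\qquad T_F(X)\coloneqq\{x\in y_FX:\m x=0\}.
\]
For an upper set $\Sigma\subseteq L$, put $X_\Sigma=\sum_{F\in\Sigma}y_FX$. Let $X^\Sigma$ be the space of families $(x_F)_{F\in\Sigma}$ with $x_F\in y_FX$ and $y_ex_F=x_{F\vee e}$ for all $e\not\le F$. Thus $X_L=X^L=X$. If $F$ is minimal in $\Sigma$, there are natural maps
\begin{equation}\label{TwoMaps}
S_F(X)\longrightarrow X_\Sigma/X_{\Sigma-F},\qquad X^\Sigma\longrightarrow X^{\Sigma-F}.
\end{equation}
The first is onto and the second has kernel $T_F(X)$. Hence
\[
\dim X\le\sum_{F}\dim S_F(X),\qquad \dim X\le\sum_{F}\dim T_F(X).
\]
We call $X$ \emph{pure} if both are equalities. Equivalently, for all $\Sigma$ and $F$, the first map in \eqref{TwoMaps} is bijective and the second is onto. Direct summands of pure modules are pure.

Grade the dual module by $(X^*)^i=(X^{r-i})^*$. The pairing $(y_F\xi,y_Fx)\mapsto\xi(y_Fx)$ between $y_FX^*$ and $y_FX$ is perfect, so
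\begin{equation}\label{Duality}
S_F(X^*)^i\cong\bigl(T_F(X)^{r+\rk F-i}\bigr)^*.
\end{equation}
In particular, duals of pure modules are pure.

The \emph{augmented Chow ring} \cite{Semismall} is the $\HH(M)$-algebra
\[
\widetilde A(M)\coloneqq\frac{\kk\left[\{x_F\}_{F\ne E}\cup\{y_e\}_{e\in E}\right]}{\langle x_Fx_U: F,U\text{ incomparable}\rangle+\langle y_ex_F:e\not\le F\rangle+\langle y_e-\sum_{F\not\ge e}x_F\rangle}.
\]
Feichtner and Yuzvinsky \cite{FY} showed that the ordinary Chow ring $A(M)$ has a basis of monomials indexed by the chains $\emptyset=F_0<F_1<\cdots<F_k$ together with exponents $1\le a_i<\rk F_i-\rk F_{i-1}$. Liao \cite{Liao} presented $\widetilde A(M)$ as a Feichtner--Yuzvinsky ring. He obtained a basis indexed in the same way, except that $a_1=\rk F_1$ is allowed. Both bases come from monic Gr\"obner bases, so they are valid over $\Z$. Poincar\'e duality for $\widetilde A(M)$ also holds over $\Z$ \cite{Larson}, so $\widetilde A(M)^*\cong\widetilde A(M)$.

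\begin{lem}
The module $\widetilde A(M)$ is pure, and $y_E\widetilde A(M)$ is a line in degree $r$.
\end{lem}

\begin{proof}
The stalk at $F$ is a cyclic $\widetilde A(M)$-module killed by every $y_e$ and by every $x_U$ with $U\not\ge F$. It is therefore a quotient of $A(M/F)$, where $A(M/E)=\kk$. The basis monomials of $\widetilde A(M)$ with $F_1=F$ and $a_1=\rk F$ correspond to those of $A(M/F)$, and the remaining ones correspond to those of $A(M)$. So
\[
\dim\widetilde A(M)=\sum_F\dim A(M/F)\ge\sum_F\dim S_F(\widetilde A(M)),
\]
and equality must hold term by term. The equality for costalks follows from \eqref{Duality}.
\end{proof}

\begin{defi}
The \emph{parity module} $N(M)$ is an indecomposable direct summand of the $\HH(M)$-module $\widetilde A(M)$ on which $y_E$ acts nontrivially. The Hilbert series of $N(M)$ and of $S_\emptyset(N(M))$ are $Z^\kk_M(t)$ and $P^\kk_M(t)$.
\end{defi}

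Over $\mathbb{Q}$ these are $\IH(M)$, $Z_M(t)$ and $P_M(t)$, and $\deg P_M<r/2$ when $r>0$ \cite{Singular}. We regard $N(M^F)$ as a pure $\HH(M)$-module by letting $y_U$ act as zero for $U\not\le F$. Let $\mu_F(X)$ be the image of the natural map $T_F(X)\to S_F(X)$.

\begin{prop}[cf.\ \cite{Parity}]\label{Decomp}
Every pure module $X$ is a direct sum of modules $N(M^F)(-j)$, with multiplicities $\dim\mu_F(X)^{\rk F+j}$.
\end{prop}

\begin{proof}
We first prove an extension property. Let $X,X'$ be pure, and let $\varphi:X_\Sigma\to X'$ be a module map with $\varphi(y_UX)\subseteq y_UX'$ for all $U\in\Sigma$. We claim that $\varphi$ extends to $X$.

Take $F$ maximal outside $\Sigma$, and lift a homogeneous basis of $S_F(X)$ to elements $y_Fx$. By purity of $X$, these are independent modulo $X_\Sigma$. By purity of $X'$, each family $(\varphi(y_Ux))_{U>F}$ comes from an element of $y_FX'$ of the same degree as $y_Fx$. Declare this element to be $\varphi(y_Fx)$. This extends $\varphi$ to $X_{\Sigma\cup\{F\}}$, and the claim follows by induction.

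Now let $x\in T_F(X)$ be homogeneous with nonzero image in $S_F(X)$. Let $N'$ be the shift of $N(M^F)$ in which the line $y_FN'$ has the degree of $x$, and let $z$ span this line. Take $\Sigma=\{U:U\not<F\}$. There is a map $N'_\Sigma=\kk z\to X$ with $z\mapsto x$. There is also a map $X_\Sigma\to S_F(X)\to\kk z$ with $x\mapsto z$. Extend both. The composite $N'\to X\to N'$ fixes $z$, so it is invertible by Fitting's lemma. Thus $N'$ is a summand of $X$.

If $X\neq0$, such an $x$ exists for any $F$ that is maximal with $y_FX\ne0$. Induction on $\dim X$ gives the decomposition. Taking $X=N(M^U)$, which is indecomposable, shows that $\mu_F(N(M^U))=0$ for $F\ne U$. This gives the multiplicities.
\end{proof}

So $N(M)$ is the unique pure module for which $\mu_E$ is a line in degree $r$ and all other $\mu_F$ vanish. It follows that
\begin{equation}\label{Basic}
\begin{gathered}
N(M)^*\cong N(M),\qquad y_FN(M)\cong N(M/F)(-\rk F),\\
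N(M\oplus M')\cong N(M)\otimes N(M'),
\end{gathered}
\end{equation}
and hence that
\begin{equation}\label{ZP}
Z^\kk_M(t)=\sum_{F\in L}t^{\rk F}P^\kk_{M/F}(t).
\end{equation}

\begin{lem}\label{Hom}
A nonzero module map $\varphi:X\to X'$ induces a nonzero map $S_F(X)\to T_F(X')$ for some flat $F$.
\end{lem}

\begin{proof}
Take $F$ maximal with $\varphi(y_FX)\ne0$.
\end{proof}

\begin{exa}\label{PG}
Let $M$ be the projective geometry of rank $r\ge 3$ over $\mathbb{F}_q$, and suppose that $\operatorname{char}\kk$ divides $q$. Since $1\in N(M)$, the element $\ell=\sum_ey_e$ lies in $N(M)$. It is nonzero, because the $x_F$ form a basis of $\widetilde A(M)^1$ and the coefficient of $x_\emptyset$ in $\ell$ is $|E|=1\in\kk$. Every line has $q+1$ points, so $y_f\ell=0$ for all $f$. By \eqref{Duality} we get $\deg P^\kk_M\ge r-1>r/2$.
\end{exa}

\subsection{Code systems and their modules}

In this section we construct pure modules from combinatorial data.

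\begin{defi}
A \emph{code system} on $L$ consists of the following data.
\begin{itemize}
\item A finite set $\C$ of \emph{codes}, each with a flat $\fl(\gamma)\in L$ and an \emph{index} $\ind(\gamma)\in\Z$. We put $\C_F=\{\gamma:\fl(\gamma)\ge F\}$.
\item An integer \emph{weight} $\wt$ for each code and each flat.
\item Injective \emph{splitting maps} $s_{F,U}:\C_U\to\C_F$ for $F\le U$, with $s_{F,F}=\mathrm{id}$ and $s_{F,U}s_{U,W}=s_{F,W}$. The map $s_{F,U}$ lowers the index by $\rk U-\rk F$ and the weight by $\wt U-\wt F$.
\end{itemize}
We require three axioms.
\begin{itemize}
\item[(C1)] For $\gamma\in\C_F$, there is a greatest flat $U\ge F$ with $\gamma\in\im s_{F,U}$.
\item[(C2)] If $F\le W$ and $e\not\le W$, then $\wt(W\vee e)-\wt W\ge\wt(F\vee e)-\wt F$. When equality holds, $s_{W,W\vee e}$ is the restriction of $s_{F,F\vee e}$.
\item[(C3)] If $e\not\le F$, $\gamma=s_{F,F\vee e}(\delta)$ and $W=\fl(\gamma)$, then $e\not\le W$, $\delta\in\C_{W\vee e}$, and equality holds in (C2).
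\end{itemize}
\end{defi}

A \emph{core} over $U$ is a code in $\C_U$ that is not in the image of $s_{U,W}$ for any $W>U$. Let $\C_U^\circ$ be the set of these. By (C1) and injectivity, there is a bijection
\begin{equation}\label{CoreBij}
\bigsqcup_{U\ge F}\C^\circ_U\longrightarrow\C_F,\qquad(U,\delta)\longmapsto s_{F,U}(\delta).
\end{equation}

\begin{thm}\label{CodeModule}
For any code system, the space $V=\kk\C$ graded by index is a pure $\HH(M)$-module with $y_FV=\kk\C_F$. The codes with flat $F$ form a basis of $S_F(V)$, and the cores over $F$ index a basis of $T_F(V)$. The module and these bases are defined over $\Z$ and do not depend on the weights. They are respected by every symmetry of the system.
\end{thm}

\begin{proof}
We work over $\Z$ and put $V_F=\Z\C_F$. We define operators $y_e$ of degree one on $\sum_{F\in\Sigma}V_F$ by induction on the upper set $\Sigma$. They will commute, and will satisfy the following for all $F\in\Sigma$.
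\begin{itemize}
\item[(a)] If $e\le F$, then $y_eV_F=0$. Otherwise $y_e$ maps $V_F$ to $V_{F\vee e}$, and this map depends only on $F\vee e$.
\item[(b)] If $e\not\le F$, $U=F\vee e$ and $\gamma\in\C_F$, then $y_e\gamma-s_{F,U}^{-1}(\gamma)$ is a combination of codes of weight greater than $\wt\gamma+\wt U-\wt F$. Here $s^{-1}_{F,U}(\gamma)=0$ if $\gamma\notin\im s_{F,U}$.
\end{itemize}

We first draw a consequence of these properties. For $F\le U$ in $\Sigma$, composing operators along a saturated chain gives a map $R_{F,U}:V_F\to V_U$. Any two such chains are related by changing one flat at a time, so (a) and commutativity show that $R_{F,U}$ is well defined. By composition, (b) holds for every $F\le U$ with $R_{F,U}$ in place of $y_e$. Let
\[
\Phi_F:V_F\longrightarrow\bigoplus_{U\ge F}\Z\C^\circ_U
\]
be the map whose $(U,\delta)$-coordinate at $x$ is the coefficient of $\delta$ in $R_{F,U}x$. Identify the target with $V_F$ by \eqref{CoreBij}. Then (b) says that $\Phi_F(\gamma)$ equals $\gamma$ plus a combination of heavier codes. So \emph{$\Phi_F$ is a unitriangular isomorphism}. Moreover, $\Phi_UR_{F,U}\Phi_F^{-1}$ is the coordinate projection, because $R_{U,W}R_{F,U}=R_{F,W}$.

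Now let $F$ be maximal outside $\Sigma$. If $\fl(\gamma)=F$, write $\gamma=s_{F,U}(\delta)$ with $\delta\in\C_U^\circ$, and define
\begin{equation}\label{Action}
y_e\gamma\coloneqq\begin{cases}\Phi_{F\vee e}^{-1}(U,\delta)&\text{if }e\le U\text{ and }e\not\le F,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Then $y_fy_e\gamma=\Phi^{-1}_{F\vee e\vee f}(U,\delta)$ if $F\vee e\vee f$ has rank $\rk F+2$ and lies below $U$. In all other cases $y_fy_e\gamma=0$. So the operators still commute. For such $\gamma$, property (a) is clear, and (b) follows from unitriangularity.

It remains to check (a) and (b) at $F$ for a code $\gamma$ with $W=\fl(\gamma)>F$. Property (a) follows from (a) at $W$, since $F\vee e$ determines $W\vee e$. For (b) there are three cases.
\begin{itemize}
\item If $e\le W$, then $y_e\gamma=0$, and $s^{-1}_{F,F\vee e}(\gamma)=0$ by (C3).
\item If the inequality in (C2) is strict, then again $s^{-1}_{F,F\vee e}(\gamma)=0$ by (C3). All terms of $y_e\gamma$ are heavy enough by (b) at $W$.
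\item If equality holds in (C2), then $s^{-1}_{F,F\vee e}(\gamma)=s^{-1}_{W,W\vee e}(\gamma)$ by (C2) and (C3). So (b) at $W$ is the required statement.
\end{itemize}
This completes the induction.

Let $y_U$ act as $R_{\emptyset,U}$. By (a), the product $y_ey_U$ is $0$ if $e\le U$ and is $y_{U\vee e}$ otherwise, so we have a module over the M\"obius algebra. Extend scalars to $\kk$. In the coordinates $\Phi$, every $R_{F,U}$ is a projection. Hence $y_FV=\kk\C_F$ and $T_F(V)=\Phi_F^{-1}(\kk\C^\circ_F)$, which gives the two bases. The dimensions of the stalks add up to $|\C|$, and by \eqref{CoreBij} so do those of the costalks. Thus $V$ is pure. Finally, the recursion \eqref{Action} involves neither choices nor weights.
\end{proof}

\subsection{Cographs and the parity module of $K_n$}\label{Cographs}

A \emph{cograph} is a graph built from single vertices by disjoint unions and joins. If it has at least two vertices, then exactly one of the graph and its complement is disconnected \cite{CLS}. Its \emph{co-components} are the subgraphs induced on the components of the complement. Define the \emph{index} of a cograph to be $0$ for a single vertex, and
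\[
\ind(\Gamma\sqcup\Gamma')=\ind\Gamma+\ind\Gamma',\qquad\ind(\Gamma*\Gamma')=\ind\Gamma+\ind\Gamma'+1,
\]
where $*$ is the join. By induction, complementary cographs on $n$ vertices have indices adding up to $n-1$. Also, substituting a cograph $\Gamma'$ for a vertex of $\Gamma$ gives a cograph of index $\ind\Gamma+\ind\Gamma'$.

Two vertices are \emph{twins} if they have the same neighbours among the other vertices. Being equal or adjacent twins is an equivalence relation, and so is being equal or nonadjacent twins. A vertex is \emph{universal} if it is adjacent to all others. The \emph{defect} of a cograph on $n$ vertices is $\df\Gamma=n-1-2\ind\Gamma$. It satisfies
\begin{equation}\label{Defect}
\begin{aligned}
\df(\Gamma_1\sqcup\cdots\sqcup\Gamma_k)&=k-1+\textstyle\sum_i\df\Gamma_i,\\
\df(\Gamma_1*\cdots*\Gamma_k)&=1+\textstyle\sum_i(\df\Gamma_i-1).
\end{aligned}
\end{equation}

\begin{lem}\label{DefectLemma}
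Let $\Gamma$ be a cograph without adjacent twins. Then $\df\Gamma\ge0$, with strict inequality if $\Gamma$ is disconnected. If $\df\Gamma=0$, then $\Gamma$ has exactly one universal vertex.
\end{lem}

\begin{proof}
The components and co-components of $\Gamma$ have no adjacent twins. At most one co-component is a single vertex, and the others are disconnected. Now apply \eqref{Defect} and induction.
\end{proof}

The flats of $K_n$ are the partitions of $[n]$, which we view as disjoint unions of cliques. Let $\C$ be the set of cographs on $[n]$, and let $\fl(\Gamma)$ be the partition into classes of adjacent twins. The weight of a cograph or a flat is its number of edges. The map $s_{F,U}$ deletes the edges of $U$ that are not in $F$.

\begin{lem}
These data form a code system.
\end{lem}

\begin{proof}
A graph $\Gamma\in\C_F$ is obtained from a cograph $\Gamma/F$ on the blocks of $F$ by substituting cliques for vertices. The map $s_{F,U}$ replaces each clique of $U$ by a disjoint union of cliques. So it is injective and transitive, and it has the stated effect on index and weight.

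For (C1), note that $\Gamma\in\im s_{F,U}$ exactly when the blocks of $F$ inside each block of $U$ are nonadjacent twins in $\Gamma/F$. The classes of nonadjacent twins therefore give the greatest such $U$.

For (C2), suppose that $e$ joins the blocks $A,B$ of $F$, and the blocks $A'\supseteq A$, $B'\supseteq B$ of $W$. The inequality reads $|A'||B'|\ge|A||B|$. Equality forces $A'=A$ and $B'=B$, and then both splitting maps delete the same edges.

For (C3), the blocks $A,B$ are nonadjacent twins in $\gamma/F$. Every vertex outside $A$ that is adjacent to $A$ is also adjacent to $B$, so it is not a twin of a vertex of $A$. Hence $A$ is a block of $W=\fl(\gamma)$, and likewise so is $B$. Restoring the edges between $A$ and $B$ does not change the neighbours of any other vertex, so $\delta\in\C_{W\vee e}$.
\end{proof}

Let $V_n$ be the resulting $\HH(K_n)$-module. The group $\Sn_n$ permutes its basis. The cores over $\emptyset$ are the cographs without nonadjacent twins.

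For $n=2j+1$, let $D_j$ be the integer matrix of $T_\emptyset(V_n)^j\to S_\emptyset(V_n)^j$ in the bases of Theorem \ref{CodeModule}. Complementation matches its rows with its columns, so it is square. Let $a_j$ be its size and $c_j(\kk)$ its rank over $\kk$. We have $D_0=(1)$.

\begin{exa}\label{Three}
There are $8$ cographs on $[3]$. Write $\alpha_k$ for the single edge that misses $k$, and $\beta_k$ for its complement.
\[
\begin{array}{c|cccc}
\Gamma&\text{no edges}&\alpha_1,\alpha_2,\alpha_3&\beta_1,\beta_2,\beta_3&\text{triangle }\tau\\ \hline
\ind\Gamma&0&1&1&2
\end{array}
\]
If $\{i,j,k\}=[3]$, then $y_{ij}$ sends $\alpha_i,\alpha_j,\beta_k$ to $\tau$ and kills $\alpha_k,\beta_i,\beta_j$. So $T_\emptyset(V_3)^1$ has the basis $\alpha_k-\beta_i-\beta_j$. Hence $D_1=I-J$, where $J$ is the $3\times3$ matrix of ones. Its rank is $2$ in characteristic $2$, and $3$ otherwise.
\end{exa}

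Put
\[
C(x,t)\coloneqq\sum_{n\ge1}\frac{x^n}{n!}\sum_{\Gamma\text{ on }[n]}t^{\ind\Gamma},\qquad Z^\kk(x,t)\coloneqq\sum_{n\ge1}Z^\kk_{K_n}(t)\frac{x^n}{n!}.
\]
The connected cographs are counted by $\log(1+C)$, and those with connected complement by $t^{-1}\log(1+tC)$. This gives the known equation
\[
x=\log(1+C)+t^{-1}\log(1+tC)-C
\]
for series-parallel networks (see \cite[Section 2.1]{FL24}).

\begin{thm}\label{BraidMain}
Let $\kk$ be any field.
\begin{enumerate}
\item The parity module $N(K_n)$ is a direct summand of $V_n$.
\item The coefficient of $t^i$ in $P^\kk_{K_n}(t)$ is at most the number of cographs on $[n]$ of index $i$ without adjacent twins. In particular, $\deg P^\kk_{K_n}\le(n-1)/2$.
\item Every $D_j$ has nonzero determinant in $\Z$, and
\begin{equation}\label{Functional}
C(x,t)=\sum_{j\ge0}c_j(\kk)\,t^j\,\frac{Z^\kk(x,t)^{2j+1}}{(2j+1)!}.
\end{equation}
\end{enumerate}
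\end{thm}

\begin{proof}
Let $F$ have $m$ blocks. The bijection $\Gamma\mapsto\Gamma/F$ respects flats and splitting maps, so it identifies $y_FV_n$ with $V_m(-\rk F)$. By Lemma \ref{DefectLemma}, $S_\emptyset(V_m)$ lies in degrees at most $(m-1)/2$. By complementation, $T_\emptyset(V_m)$ lies in degrees at least $(m-1)/2$. Proposition \ref{Decomp} and \eqref{Basic} now give
\begin{equation}\label{BraidDecomp}
V_n\cong\bigoplus_{j\ge0}\ \bigoplus_{F=\{B_1,\ldots,B_{2j+1}\}}\bigl(N(K_{B_1})\otimes\cdots\otimes N(K_{B_{2j+1}})\bigr)(-j)^{\oplus c_j(\kk)}.
\end{equation}
The term $j=0$ proves (1), and taking stalks at $\emptyset$ proves (2). Taking Hilbert series proves \eqref{Functional}.

Finally, let $\kk=\mathbb{Q}$ and $n=2j+1$. By the strict degree bound, every summand with $F\neq\emptyset$ has its stalk at $\emptyset$ in degrees less than $j$. So $a_j=\dim S_\emptyset(V_n)^j=c_j(\mathbb{Q})$.
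\end{proof}

Every contraction of $K_n$ simplifies to a braid matroid. So part (2), together with self-duality, is the statement that the parity sheaf of $Y_n$ is perverse.

Write $S(n,m)$ for the Stirling numbers of the second kind.

\begin{cor}\label{FirstDifference}
Let $j\ge1$, and suppose that $D_1,\ldots,D_{j-1}$ are invertible over $\kk$. Then for all $n$,
\[
P^\kk_{K_n}(t)\equiv P_{K_n}(t)+\bigl(a_j-c_j(\kk)\bigr)S(n,2j+1)\,t^j\pmod{t^{j+1}}.
\]
In particular, for each $i$ and all but finitely many characteristics, $P^\kk_{K_n}$ and $P_{K_n}$ have the same coefficient of $t^i$ for every $n$.
\end{cor}

\begin{proof}
Equation \eqref{Functional} determines $Z^\kk$ one power of $t$ at a time, starting from $Z^\kk(x,0)=e^x-1$. Therefore
\[
Z^\kk-Z^{\mathbb{Q}}\equiv\bigl(a_j-c_j(\kk)\bigr)\,t^j\,\frac{(e^x-1)^{2j+1}}{(2j+1)!}\pmod{t^{j+1}}.
\]
By \eqref{ZP} and induction on $n$, we have $P^\kk_{K_n}-P_{K_n}\equiv Z^\kk_{K_n}-Z_{K_n}$ modulo $t^{j+1}$.
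\end{proof}

\begin{exa}
By Example \ref{Three}, the linear coefficient of $P^\kk_{K_n}$ is that of $P_{K_n}$, except in characteristic $2$, where it is larger by $S(n,3)$. There $P^\kk_{K_3}=1+t$, so the bound in Theorem \ref{BraidMain} cannot be made strict.
\end{exa}

\subsection{The $\Sn_n$-module structure and dependence on $p$}

We now use the permutation basis to show that every prime divides some $\det D_j$. The method is to take Tate cohomology for a group of order $p$, as in Smith theory (compare \cite{Treumann}). We refer to \cite[Chapter VI]{Brown} for Tate cohomology.

\begin{thm}\label{EveryPrime}
Let $\kk$ have characteristic $p>0$. Then $c_j(\kk)<a_j$ for some $j\le p$. Consequently $P^\kk_{K_n}(t)\ne P_{K_n}(t)$ for every $n\ge2p+1$.
\end{thm}

The second statement follows from the first by Corollary \ref{FirstDifference}, and the case $p=2$ is Example \ref{Three}. So let $p$ be odd.

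Let the affine group $\Fp\rtimes\Fp^\times$ act on the first coordinate of $I=\Fp\times\{1,2\}$. Let $\Theta$ be its subgroup of translations, which acts freely on $I$. The $\Theta$-invariant perfect matchings of $I$ are
\[
\nu_c=\bigl\{\{(a,1),(a+c,2)\}:a\in\Fp\bigr\},\qquad c\in\Fp.
\]
An element $u\in\Fp^\times$ sends $\nu_c$ to $\nu_{uc}$.

\begin{lem}\label{Fixed}
The $\Theta$-invariant cographs on $I$ of index $p-1$ without adjacent twins are the complements of the $\nu_c$. Equivalently, those of index $p$ without nonadjacent twins are the $\nu_c$.
\end{lem}

\begin{proof}
Consider a disconnected cograph of defect $1$ without adjacent twins. By \eqref{Defect} and Lemma \ref{DefectLemma}, it has two components, each with a unique universal vertex. So a group of odd prime order cannot act freely on its vertices.

Now let $\Gamma$ be as in the first statement. Its defect is $1$, so it is connected. It has no universal vertex, since such a vertex would be unique and hence fixed. By \eqref{Defect}, all its co-components are disconnected of defect $1$, so none of them is $\Theta$-stable. There are therefore at least $p$ of them, each with at least two vertices. Hence $\Gamma$ is the complement of a perfect matching. The converse is clear.
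\end{proof}

\begin{proof}[Proof of Theorem \ref{EveryPrime}]
Suppose that $c_j(\kk)=a_j$ for all $j\le p$. By \eqref{Functional} and \eqref{ZP}, we have $P^\kk_{K_n}=P_{K_n}$ for $n\le2p+1$. Let $M$ be a direct sum of such braid matroids. For every proper flat $F$ of $M$, equations \eqref{Duality} and \eqref{Basic} then give
\begin{equation}\label{Strict}
\deg S_F(N(M))<\tfrac12(\rk M+\rk F)<\deg T_F(N(M)).
\end{equation}
Here and below, an inequality of this kind refers to every degree in which the space is nonzero.

\smallskip
\emph{Step 1: the decomposition of $V_n$ is equivariant for $n\le 2p+1$.}
Let $V_n[F]$ be the part of \eqref{BraidDecomp} that belongs to $F$. Its stalk and costalk at $U$ vanish unless $U\le F$. If $U=F$, they lie in degree $\frac12(n-1+\rk U)$. If $U<F$, they lie strictly below and strictly above this degree, respectively, by \eqref{Strict}.

By Lemma \ref{Hom}, there is no nonzero map $V_n[F]\to V_n[F']$ for $F\ne F'$. The submodules $V_n[F]$ are therefore unique, and $gV_n[F]=V_n[gF]$ for $g\in\Sn_n$. In particular $\Sn_n$ acts on $N(K_n)$. It acts trivially in degrees $0$ and $n-1$, which are spanned by the edgeless and the complete graph.

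\smallskip
\emph{Step 2: two Tate cohomology groups.}
Put
\[
N=N(K_I),\qquad \mathsf{A}=S_\emptyset(N)^{p-1},\qquad \mathsf{B}=T_\emptyset(N)^p.
\]
Let $F$ be a partition of $I$ into an odd number of blocks, of which $b$ are not singletons. By \eqref{Strict},
\[
\deg S_\emptyset(V_{2p}[F])\le\tfrac12(2p-1-b),\qquad\deg T_\emptyset(V_{2p}[F])\ge\tfrac12(2p-1+b).
\]
So $F$ contributes to $S_\emptyset(V_{2p})^{p-1}$ or to $T_\emptyset(V_{2p})^p$ only if it consists of singletons and one block of even size. Such an $F$ is $\Theta$-stable only if $F=\{I\}$.

Thus these two permutation modules are the direct sums of $\mathsf{A}$ and $\mathsf{B}$, respectively, with modules for the affine group that are free over $\kk\Theta$. The Tate cohomology of a permutation module $\kk[\Omega]$ is $\kk[\Omega^\Theta]\otimes\widehat H^*(\Theta,\kk)$. Lemma \ref{Fixed} therefore gives isomorphisms of $\Fp^\times$-modules
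\begin{equation}\label{Tate}
\widehat H^0(\Theta,\mathsf{A})\cong\kk[\Fp],\qquad\widehat H^2(\Theta,\mathsf{B})\cong\kk[\Fp]\otimes\chi.
\end{equation}
Here $\chi=H^2(\Theta,\kk)\cong\operatorname{Hom}(\Theta,\kk)$ is a nontrivial character, since $p$ is odd. The module $\kk[\Fp]$ is the sum of the regular and the trivial representation of $\Fp^\times$. So the invariants of the two modules in \eqref{Tate} have dimensions $2$ and $1$, and the modules are not isomorphic.

\smallskip
\emph{Step 3: forgetting a vertex.}
Add a fixed vertex $0$ to $I$, and let $X=N(K_{I\cup\{0\}})$. Let $X'$ be its restriction to $\HH(K_I)$.

Let $F$ be a partition of $I$ with $m$ blocks. By purity of $X$, the stalk $S_F(X')$ is filtered by the stalks $S_U(X)$, where $U$ runs over the $m+1$ partitions of $I\cup\{0\}$ that restrict to $F$. So the dimensions of the stalks of $X'$ add up to $\dim X$. As $X$ is self-dual, $X'$ is pure. The Hilbert series of $S_F(X')$ is
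\[
t^{\rk F}\bigl(P_{K_{m+1}}(t)+m\,t\,P_{K_m}(t)\bigr).
\]
For $m=1$ this is $t^{2p-1}(1+t)$. For $m\ge2$ it gives, together with self-duality,
\begin{equation}\label{Restricted}
\deg S_F(X')\le p+\tfrac12\rk F\le\deg T_F(X').
\end{equation}
By Proposition \ref{Decomp}, $X'$ is the direct sum of $N$, $N(-1)$, and modules $N((K_I)^F)(-m/2)$ with $m$ even.

Consider the map $T_\emptyset\to S_\emptyset$ in degree $p$ on each summand, using \eqref{Strict}. On $N$ it is $\mathsf{B}\to0$, and on $N(-1)$ it is $0\to \mathsf{A}$. On the summands with $F=\emptyset$ it is an isomorphism. On all the others both sides vanish. We obtain an exact sequence
\begin{equation}\label{FourTerm}
0\longrightarrow \mathsf{B}\longrightarrow T_\emptyset(X')^p\longrightarrow S_\emptyset(X')^p\longrightarrow \mathsf{A}\longrightarrow0.
\end{equation}

This sequence is equivariant. Indeed, by Lemma \ref{Hom}, \eqref{Strict} and \eqref{Restricted}, a map $N\to X'$ or $X'\to N(-1)$ is determined by its effect on the stalk at the top flat. So both spaces of maps are lines. They are spanned by our inclusion and our projection, which are nonzero in degrees $0$ and $2p$ respectively. The group acts trivially in those degrees, so it fixes both maps.

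\smallskip
\emph{Step 4: the middle terms are free.}
By \eqref{Strict}, we have $S_\emptyset(X)^p=T_\emptyset(X)^p=0$. Write $0v$ for the edge from $0$ to $v\in I$. Purity of $X$ gives
\[
S_\emptyset(X')^p\cong\bigoplus_{v\in I}S_{0v}(X)^p.
\]
Since $y_{0u}y_{0v}=y_{uv}y_{0v}$ for $u\ne v$, the rule $x\mapsto(y_{0v}x)_{v\in I}$ defines a map
\[
T_\emptyset(X')^p\longrightarrow\bigoplus_{v\in I}T_{0v}(X)^{p+1}.
\]
Its kernel is $T_\emptyset(X)^p=0$. It is onto, because an element of the target, extended by zero to the other nonempty flats, is a family that comes from $X$ by purity.

In both direct sums, $\Theta$ permutes the summands freely. So the middle terms of \eqref{FourTerm} are free over $\kk\Theta$. The connecting maps then give an isomorphism of $\Fp^\times$-modules $\widehat H^0(\Theta,\mathsf{A})\cong\widehat H^2(\Theta,\mathsf{B})$. This contradicts Step 2.
\end{proof}

\section{Dowling story: labelled cographs}

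We turn to the \emph{Dowling geometry} $Q_n(G)$ of a finite group $G$ of order $q$ \cite{Dowling}. A \emph{labelling} of a set is a map from it to $G$, taken up to left multiplication by a constant. A flat $F$ of $Q_n(G)$ consists of a \emph{zero set} $F^0\subseteq[n]$ and a partition of $[n]-F^0$ into labelled blocks. We have $F\le U$ if $F^0\subseteq U^0$ and each block of $F$ either lies in $U^0$, or lies in a block of $U$ and has the restricted labelling. A cover relation either \emph{merges} two blocks or \emph{absorbs} one block into the zero set.

If $F$ has blocks $B_1,\ldots,B_m$, then $\rk F=n-m$. The contraction at $F$ is $Q_m(G)$, and the restriction is $Q_{|F^0|}(G)\oplus K_{B_1}\oplus\cdots\oplus K_{B_m}$. The cases $q=1$ and $q=2$ are $K_{n+1}$ and the Coxeter matroid of type $B_n$.

\subsection{Labelled codes}

A \emph{labelled code} $\gamma$ consists of
\begin{itemize}
\item two cographs $\Gamma_0,\Gamma_1$, possibly empty, whose vertex sets partition $[n]$;
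\item a labelling of each \emph{piece}, where the pieces are the components of $\Gamma_0$ and the co-components of $\Gamma_1$.
\end{itemize}
Its index is the sum of the indices of all pieces, plus the number of pieces of $\Gamma_1$.

The zero set of $\fl(\gamma)$ is the set of universal vertices of $\Gamma_1$. Its blocks are the other classes of adjacent twins in $\Gamma_0$ and in $\Gamma_1$. Each of these classes lies in a single piece and inherits its labelling. The weights are
\begin{align*}
\wt F&=n^2|F^0|+\textstyle\sum_i\binom{|B_i|}{2},\\
\wt\gamma&=\#\{\text{edges of }\Gamma_0\}+n^2\,\#\{\text{vertices of }\Gamma_1\}-\#\{\text{non-edges of }\Gamma_1\}.
\end{align*}

The splitting map $s_{F,U}$ performs two operations. It removes each block of $F$ contained in $U^0$ from $\Gamma_1$, and adds it to $\Gamma_0$ as a complete component with its labelling from $F$. Then, inside each block $D$ of $U$, it deletes the edges between different blocks of $F$.

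The second operation changes the pieces in only two cases. If $D$ was a whole component of $\Gamma_0$, it breaks into blocks of $F$, which take the restricted labellings. If $D$ consisted of universal vertices of $\Gamma_1$ and contains several blocks of $F$, it becomes one piece, which takes its labelling from $U$. All other pieces keep their labellings.

\begin{lem}
The labelled codes form a code system on the flats of $Q_n(G)$.
\end{lem}

\begin{proof}
Given $U$, both operations can be undone, so $s_{F,U}$ is injective. Transitivity follows from the description. Moving a block $A$ lowers the index by $1$ and the weight by
\[
\omega(A)\coloneqq n^2|A|-\tbinom{|A|}2.
\]
Separating two blocks $A,B$ lowers the index by $1$ and the weight by $|A||B|$. These agree with the changes in the rank and weight of the flat.

For (C1), let $\gamma\in\C_F$ and define a flat $W\ge F$ as follows. Absorb every block of $F$ that is a component of $\Gamma_0$. Group the remaining blocks into classes of nonadjacent twins within $\Gamma_0$ and within $\Gamma_1$. A class of several blocks lies in one piece, because its members have a common neighbour in $\Gamma_0$ or are nonadjacent in $\Gamma_1$. Merge it using the labelling of that piece.

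Undoing the two operations shows that $\gamma\in\im s_{F,W}$. Conversely, suppose that $\gamma\in\im s_{F,U}$. The blocks absorbed by $U$ are components of $\Gamma_0$. The blocks merged into one block of $U$ are nonadjacent twins. Either they are all components of $\Gamma_0$, or they lie in one piece whose labelling agrees with that of $U$. Hence $U\le W$.

For (C2), note that $\omega(A)$ increases strictly with $|A|$, and that it exceeds the weight increment of every merger. If $F\vee e$ absorbs $A$, then $W\vee e$ absorbs a block containing $A$. If $F\vee e$ merges $A$ and $B$, then $W\vee e$ either absorbs a block or merges two blocks containing $A$ and $B$. This proves the inequality. Equality holds only when both covers perform the same operation on the same blocks, and then the splitting maps agree.

For (C3), the blocks of $F$ that are changed in $F\vee e$ are blocks of $W=\fl(\gamma)$. This is clear for an absorbed block, which is a complete component in $\gamma$. For merged blocks, the argument of Section \ref{Cographs} applies. Hence $e\not\le W$, and equality holds in (C2). Passing from $\gamma$ back to $\delta$ keeps the universal vertices of $\Gamma_1$ universal, and it keeps the other blocks of $W$ as twins with the same labellings. So $\delta\in\C_{W\vee e}$.
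\end{proof}

Let $V_n(G)$ be the resulting module. The wreath product $G\wr\Sn_n$ permutes its basis. For $n=2j$, let $D^G_j$ be the integer matrix of $T_\emptyset(V_n(G))^j\to S_\emptyset(V_n(G))^j$, and let $c^G_j(\kk)$ be its rank over $\kk$.

\begin{exa}\label{RankTwo}
For $n=2$ there are $2q+2$ codes of index $1$. For each of the $q$ labellings $g$ of $[2]$, there is a code $\alpha_g$ in which $\Gamma_0$ is an edge, and a code $\beta_g$ in which $\Gamma_1$ is a non-edge. There are also two codes $\lambda_1,\lambda_2$ in which $\Gamma_1$ is a single vertex. The costalk at $\emptyset$ in degree $1$ has the basis
\[
\alpha_g-\lambda_1-\lambda_2+\beta_g+\textstyle\sum_h\beta_h.
\]
So $D^G_1=I+J$, which has determinant $q+1$.
\end{exa}

\subsection{The parity module of $Q_n(G)$}

The counterpart of Theorem \ref{BraidMain} is as follows.

\begin{thm}\label{DowlingMain}
Let $\kk$ be any field and $G$ any finite group.
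\begin{enumerate}
\item The parity module $N(Q_n(G))$ is a direct summand of $V_n(G)$.
\item We have $\deg P^\kk_{Q_n(G)}\le n/2$.
\item Every $D_j^G$ is square with nonzero determinant in $\Z$. Writing $C=C(qx,t)$, we have
\[
\bigl((1+C)(1+tC)\bigr)^{1/q}=\Bigl(\sum_{n\ge0}Z^\kk_{Q_n(G)}(t)\frac{x^n}{n!}\Bigr)\sum_{j\ge0}c_j^G(\kk)\,t^j\,\frac{Z^\kk(qx,t)^{2j}}{q^{2j}(2j)!}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $F$ have $m$ blocks, and choose a representative for the labelling of each. Deleting $F^0$ and collapsing the blocks identifies $\C_F$ with the labelled codes on $m$ vertices, compatibly with flats and splitting maps. So $y_FV_n(G)\cong V_m(G)(-\rk F)$.

Suppose that $\fl(\gamma)=\emptyset$. Then no piece has adjacent twins, and every piece of $\Gamma_1$ is disconnected. By Lemma \ref{DefectLemma}, a piece with $b$ vertices contributes at most $b/2$ to the index. So $S_\emptyset(V_n(G))$ lies in degrees at most $n/2$.

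Now exchange $\Gamma_0$ with $\Gamma_1$ and take both complements. This involution replaces the index $i$ by $n-i$, and it exchanges the codes with flat $\emptyset$ and the cores over $\emptyset$. So $T_\emptyset(V_n(G))$ lies in degrees at least $n/2$, and $D_j^G$ is square. Proposition \ref{Decomp} gives
\[
V_n(G)\cong\bigoplus_{j\ge0}\ \bigoplus_{\rk F=n-2j}N\bigl(Q_n(G)^F\bigr)(-j)^{\oplus c^G_j(\kk)}.
\]
This proves (1) and (2). Nonsingularity follows from the strict degree bound over $\mathbb{Q}$, as in Theorem \ref{BraidMain}.

A set of size $b$ has $q^{b-1}$ labellings. So the pieces of $\Gamma_0$ and $\Gamma_1$ are counted by $q^{-1}\log(1+C)$ and $q^{-1}\log(1+tC)$. Taking Hilbert series and using \eqref{Basic} gives the identity in (3).
\end{proof}

\begin{cor}
For each $G$ there is a constant $\kappa$ such that
\[
\dim_\kk N(Q_n(G))\le\kappa\, n\dim_{\mathbb{Q}}\IH(Q_n(G))
\]
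for all $n\ge1$ and all fields $\kk$. In particular, such a bound holds for braid matroids.
\end{cor}

\begin{proof}
Let $C_n$ be the number of cographs on $[n]$. The series $h=\log(1+C(x,1))$ satisfies $h=x+e^h-1-h$. By \cite[Section VII.4]{FS}, it has a unique dominant singularity $\rho=2\log2-1$, which is of square-root type. Singularity analysis shows that for each $a>0$, the coefficient of $x^n$ in $e^{ah}$ is asymptotic to a positive multiple of $\rho^{-n}n^{-3/2}$. Hence
\[
\dim V_n(G)=O(q^nC_n)=O(nq^nC_{n-1}).
\]

Ferroni and Larson \cite{FL26} proved that $\dim\IH(Q_n(G))$ is the number of quasi series-parallel matroids on $[n]$ with a labelling of each connected component. For $n\ge2$ there are $C_{n-1}$ connected ones before labelling \cite[Section 2.1]{FL24}. So this dimension is at least $q^{n-1}C_{n-1}$.
\end{proof}

\subsection{Back to characteristic zero}

Over $\mathbb{Q}$, the codes define canonical classes in intersection cohomology.

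\begin{prop}\label{Spanning}
Let $\kk=\mathbb{Q}$. There is a unique module map $V_n(G)\to\IH(Q_n(G))$ that sends the code of index $0$ to $1$. It is onto and $G\wr\Sn_n$-equivariant. The same holds for $V_n\to\IH(K_n)$ and the full symmetric group $\Sn_n$.
\end{prop}

\begin{proof}
A multiple of the projection onto the summand $\IH$ is such a map, and it is onto. Let $r$ be the rank. At a proper flat $F$, the stalk of the source lies in degrees at most $\frac12(r+\rk F)$, while the costalk of $\IH$ lies in strictly larger degrees. By Lemma \ref{Hom}, a map is determined by its effect on the image of $y_E$, and hence by its effect in degree $0$. Equivariance follows from uniqueness.
\end{proof}

\section{Further work}

We have not determined the ranks $c_j(\kk)$ in closed form. In particular, for odd $p$ we do not know whether $K_{2p+1}$ is the first braid matroid that $p$ affects, that is, whether $p$ can divide $\det D_j$ for some $j<p$. It would also be interesting to know whether the bound $\deg P_M^\kk\le\frac12\rk M$ holds for all graphic matroids.

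Ferroni and Larson \cite{FL26} raise the problem of constructing a basis of $\IH(Q_n(G))$ indexed by labelled quasi series-parallel matroids. We do not solve that problem. The spanning set in Proposition \ref{Spanning} is larger than a basis, by a factor that is at most linear in $n$, and we do not know a natural way to select a basis from it.

\end{document}
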